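\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rsa}{\rightsquigarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

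\title{Symmetry reduction without free actions and the zeros of reduced Selberg zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an Euler product for the symmetry-reduced zeta functions of a holomorphic iterated function scheme, without assuming that the symmetry group acts freely. It yields a factorization of the Selberg zeta function of every non-elementary convex co-compact surface under its full isometry group. We show that the zeros of each factor are the resonances of the corresponding symmetry class together with explicit topological zeros. The proof expresses the resolvent through the transfer operator. It applies to all finite-dimensional representations, unitary or not, of non-elementary convex co-compact subgroups of $PGL(2,\R)$. For non-unitary representations, additional topological zeros can appear at the negative half-integers.
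\end{abstract}
\tableofcontents

\section{Introduction}

Throughout this article, convex co-compact surfaces and groups are assumed to be non-elementary and of infinite (co)area. The resonances of such a surface $X$ are the poles of the meromorphic continuation of $R_X(s)=(\Delta_X-s(1-s))^{-1}$ \cite{MM87}. They are usually studied through the Selberg zeta function
\[
 Z_X(s)=\prod_{\gamma}\prod_{k\ge0}\bigl(1-e^{-(s+k)\ell(\gamma)}\bigr),
\]
where $\gamma$ runs over the oriented primitive closed geodesics. This approach rests on the following correspondence.

\begin{thm}[Patterson--Perry \cite{PP01}, see also \cite{BJP05}]\label{thm:PP}
Let $X$ be oriented and convex co-compact. The order of the entire function $Z_X$ at $s_0$ is the multiplicity of $s_0$ as a resonance, plus $(2k+1)|\chi(X)|$ if $s_0=-k$ with $k\in\N_0$.
\end{thm}

Borthwick and Weich \cite{BW} factorized the dynamical zeta function of a holomorphic iterated function scheme (IFS) over the irreducible representations of a finite symmetry group, giving a rigorous form to calculations of Cvitanovi\'c and Eckhardt \cite{CE93}. This made the computation of resonances much faster, and it was adapted to weighted zeta functions in \cite{SW}. The results of \cite{BW} have three limitations. First, the Euler product \cite[Theorem~4.6]{BW} requires the group to act freely on the closed words, which already fails for the symmetric 4-funneled surfaces. Second, an IFS carrying all symmetries of $X$ is constructed only for special surfaces of genus zero. Third, the zeros of a factor are not shown to be the resonances of that symmetry type, since this would need a symmetry-reduced version of Theorem~\ref{thm:PP}.

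The strongest result on the third point that we know of is due to Doll and Pohl \cite{DP}. They determine the divisor of the Selberg zeta function for geometrically finite subgroups of $PSL(2,\R)$ of infinite coarea with unitary twists. This covers orientation-preserving symmetries, but not the reflections contained in the groups used in \cite{BW}. An extension to non-unitary twists is described as expected in \cite[Section~4]{Poh}. For such twists the continuation of the zeta function is studied in \cite{FP}.

We remove all three limitations. Theorem~\ref{thm:euler} gives the Euler product for an arbitrary, possibly infinite, symmetry group. Theorem~\ref{thm:selberg} applies it to every convex co-compact group $\Gamma\subset PGL(2,\R)$, with torsion and orientation-reversing elements allowed, and to every finite-dimensional representation $\rho:\Gamma\to GL(E)$. In particular it factorizes $Z_X$ under the full isometry group of any $X$. Our main result, Theorem~\ref{thm:divisor}, determines the zeros of the resulting entire functions $Z(s,\rho)$ in the whole plane:
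\[
 \ord_{s_0}Z(s,\rho)=m_\rho(s_0)+
 \begin{cases}
 \dim H^1(\Gamma,\cP_k\otimes E)-\dim H^0(\Gamma,\cP_k\otimes E),& s_0=-k,\ k\in\N_0,\\
 \dim\cK_n(\rho),& s_0=\frac12-n,\ n\ge1,\\
 0,&\text{otherwise.}
 \end{cases}
\]
Here $m_\rho$ is the resonance multiplicity and $\cP_k$ is the space of polynomials of degree at most $2k$. The space $\cK_n(\rho)$ is explicit and depends only on the funnels. It vanishes for unitary $\rho$ but not in general, so the formula of \cite{DP} does not carry over unchanged to non-unitary twists. The proof uses neither Theorem~\ref{thm:PP} nor \cite{DP}, and it reproves the former. We do not treat surfaces with cusps, and the conjecture on spectral gaps in \cite[Section~5.3]{BW} is not addressed.

Several ingredients have precedents. Periodic orbits lying on a mirror were treated in physics in \cite{Lau91,CE93}, and for surfaces with geodesic boundary in \cite{Gui92}. Factorization along representations goes back to Venkov and Zograf \cite{VZ82}. The transform $\Lambda_s$ below is the transverse Poisson transform of Bruggeman, Lewis and Zagier \cite{BLZ13}. For untwisted torsion-free groups, the zeros were described through group cohomology in \cite{BO99} and through resonant states of the geodesic flow in \cite{GHW}, and eigenfunctions of the transfer operator at $s=-k$ were constructed in \cite{APW}. Our count at $s=-k$ is modeled on Bass's formula for graphs \cite{Bas92}. The term $\cK_n$ resembles the correction relating resonances to scattering poles in \cite{Gui05}.

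Section~\ref{sec:ifs} fixes the setting and Section~\ref{sec:trace} contains the trace formula. The Euler product is derived in Section~\ref{sec:fac}. In Section~\ref{sec:selberg} we construct the IFS of a convex co-compact group, express the resolvent through its transfer operator, and determine the zeros. As a consequence, every symmetry class contains $\asymp r^2$ resonances in the disk of radius $r$. The appendix quantifies the gain in convergence that is argued heuristically in \cite[Appendix~B]{BW}.

\section{Iterated function schemes with symmetry}\label{sec:ifs}

\begin{Def}
A \emph{holomorphic IFS} consists of a countable set $I$ of symbols, a disk $D_i$ for each $i\in I$, a relation $i\rsa j$, and biholomorphic maps $\phi_{i,j}:D_i\to\phi_{i,j}(D_i)\Subset D_j$ for $i\rsa j$. Each symbol has finitely many successors and predecessors, and the images are pairwise disjoint. We write $D$ for the disjoint union of the disks and $\phi(D)$ for the union of the images.

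A \emph{symmetry group} is a group $G$ acting holomorphically on $D$, and hence on $I$, such that $i\rsa j$ implies $gi\rsa gj$ and $g\phi_{i,j}=\phi_{gi,gj}\,g$. We require that $G$ has finitely many orbits in $I$ and that the stabilizers $G_i$ are finite.
\end{Def}

For finite $I$ the group $G$ is finite, and this is the setting of \cite{BW}. Fix a set $I_0$ of orbit representatives. For $i\in I_0$ choose a M\"obius coordinate on $D_i$ centered at a common fixed point of $G_i$, and transport it by $G$. We may thus assume that each $D_i$ is a copy of the unit disk $\DD$ and that $G$ acts between the copies by rotations. Fix $\theta<1$ with $\sup_{i,j}\|\phi_{i,j}\|_\infty<\theta$.

A \emph{word of length $n$} is a chain $w=(w_0\rsa\dots\rsa w_n)$, and $\phi_w:D_{w_0}\to D_{w_n}$ is the composition of the maps along it. By the Schwarz--Pick lemma, $\phi_w$ contracts the Poincar\'e metric by a factor at most $\theta^n$. As in \cite{BJ08}, no separate contraction hypothesis is needed.

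Let $V$ be a bounded, holomorphic, $G$-invariant function on $\phi(D)$. The \emph{transfer operator} is
\[
 (\cL_Vf)(u)=\sum_{j:\,i\rsa j}V(\phi_{i,j}u)\,f(\phi_{i,j}u),\qquad u\in D_i .
\]
On $D_i$ its $n$-th power is $\sum_w V_w\cdot f\circ\phi_w$. The sum is over the words of length $n$ starting at $i$, and $V_w=\prod_{k=1}^nV\circ\phi_{(w_0,\dots,w_k)}$.

\begin{Def}
Let $\rho:G\to GL(E)$ be a finite-dimensional representation. Denote by $\cB^\rho$ the space of holomorphic maps $f:D\to E$ that are square integrable on each disk and satisfy $f(gu)=\rho(g)f(u)$. The \emph{reduced transfer operator} $\cL_V^\rho$ is the operator induced by $\cL_V$ on $\cB^\rho$.
\end{Def}

Restriction to the disks $D_i$, $i\in I_0$, identifies $\cB^\rho$ with the Hilbert space $\bigoplus_{i\in I_0}(\cB(D_i)\otimes E)^{G_i}$, where $\cB(D_i)$ is the Bergman space.

\section{Trace formula for the reduced transfer operator}\label{sec:trace}

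We use the following standard fact \cite{Rue76,BJ08}. Let $\psi:\DD\to\DD$ be holomorphic with relatively compact image, and let $W$ be bounded and holomorphic. Then $f\mapsto W\cdot f\circ\psi$ is trace class on $\cB(\DD)$, with trace $W(u)/(1-\psi'(u))$ at the unique fixed point $u$ of $\psi$. For finite $G$ the next statement is equivalent to \cite[Proposition~3.3]{BW}.

\begin{prop}\label{prop:trace}
The operator $\cL_V^\rho$ is trace class, and for $n\ge1$
\[
 \Tr(\cL_V^\rho)^n=\sum_{i\in I_0}\frac1{|G_i|}\sum_{(w,g)}
 \frac{\Tr\rho(g)\;V_w(u_{w,g})}{1-(g^{-1}\phi_w)'(u_{w,g})}.
\]
The inner sum runs over the words $w$ of length $n$ and the $g\in G$ with $w_0=i$ and $w_n=gi$. The point $u_{w,g}$ is the fixed point of $g^{-1}\phi_w$.
\end{prop}

\begin{proof}
Let $r:\cB^\rho\to\bigoplus_{i\in I_0}\cB(D_i)\otimes E$ be the restriction. A left inverse is given by
\[
 (\iota f)(u)=\frac1{|G_i|}\sum_{g:\,gi=j}\rho(g)f_i(g^{-1}u),\qquad u\in D_j,\ j\in Gi .
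\]
The operator $r\cL_V^n\iota$ is a finite sum of weighted composition operators as above. Hence $(\cL_V^\rho)^n$ is trace class and has the same trace. The $i$-th diagonal block of $r\cL_V^n\iota$ is the sum over $(w,g)$ of the operators $f\mapsto|G_i|^{-1}V_w\,\rho(g)f\circ g^{-1}\phi_w$. Taking their traces gives the formula.
\end{proof}

\section{Factorization of the dynamical zeta function}\label{sec:fac}

The \emph{reduced zeta function} is the entire function $d_V^\rho(z)=\det(1-z\cL_V^\rho)$. To obtain an Euler product, we group the pairs $(w,g)$ by the infinite sequence that they generate.

The group $G\times\Z$ acts on the sequences $x=(x_k)_{k\in\Z}$ with $x_k\rsa x_{k+1}$, where $\Z$ acts by the shift. The stabilizer of $x$ is
\[
 S_x=\{(g,n):\ gx_k=x_{k+n}\text{ for all }k\}.
\]
We call $x$ \emph{$G$-periodic} if $S_x$ contains an element with $n>0$. In that case choose $(g_x,n_x)\in S_x$ with $n_x>0$ minimal, and put $H_x=\{h:(h,0)\in S_x\}$. This is a finite group normalized by $g_x$. The elements of $S_x$ can be written uniquely as $(g_x^lh,ln_x)$ with $l\in\Z$ and $h\in H_x$.

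Let $u_k\in D_{x_k}$ be the single point of $\bigcap_m\phi_{(x_{k-m},\dots,x_k)}(D_{x_{k-m}})$. Then $\phi_{x_k,x_{k+1}}u_k=u_{k+1}$, and $gu_k=u_{k+n}$ for $(g,n)\in S_x$. For $n\ge0$ the map $\psi_{g,n}=g^{-1}\phi_{(x_0,\dots,x_n)}$ therefore fixes $u_0$. We set
\[
 \lambda(g,n)=\psi_{g,n}'(u_0),\qquad \lambda_x=\lambda(g_x,n_x),\qquad V_x=\prod_{k=1}^{n_x}V(u_k).
\]

\begin{lem}\label{lem:mult}
The function $\lambda$ is multiplicative, and $V_{(x_0,\dots,x_n)}(u_0)=V_x^{n/n_x}$ for $(g,n)\in S_x$ with $n>0$. Both quantities are unchanged if $x$ is moved by an element of $G\times\Z$ and $(g,n)$ is conjugated accordingly.
\end{lem}

\begin{proof}
Commuting the group action with the IFS gives $\psi_{g,n}\psi_{g',n'}=\psi_{g'g,n+n'}$, so $\lambda$ is multiplicative. The sequence $V(u_k)$ has period $n_x$ because $V$ is invariant. Moving $x$ by $h\in G$ leaves this sequence unchanged and conjugates $\psi_{g,n}$ by $h$. Shifting $x$ shifts the sequence and conjugates the germ of $\psi_{g,n}$ by $\phi_{x_0,x_1}$.
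\end{proof}

In particular $h\mapsto h'(u_0)=\lambda(h,0)^{-1}$ is a character of $H_x$, invariant under conjugation by $g_x$. Hence $\rho(g_x)$ preserves the spaces
\[
 E_{x,k}=\{\xi\in E:\ \rho(h)\xi=h'(u_0)^k\xi\text{ for all }h\in H_x\},\qquad k\ge0 .
\]
The restriction of $\lambda_x^k\rho(g_x)$ to $E_{x,k}$ does not depend on the choice of $g_x$.

\begin{thm}\label{thm:euler}
Let $G$ be any symmetry group of a holomorphic IFS. For small $|z|$,
\begin{equation}\label{eq:euler}
 d_V^\rho(z)=\prod_{[x]}\prod_{k\ge0}{\det}_{E_{x,k}}\bigl(1-z^{n_x}V_x\lambda_x^k\,\rho(g_x)\bigr),
\end{equation}
where $[x]$ runs over the $G\times\Z$-orbits of $G$-periodic sequences. If $G_0\subset G$ is a normal subgroup of finite index and $d_V$ is the determinant of $1-z\cL_V$ on the $G_0$-invariant functions, then
\begin{equation}\label{eq:fac}
 d_V(z)=\prod_{\rho\in\widehat{G/G_0}}d_V^\rho(z)^{\dim\rho}.
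\end{equation}
\end{thm}

\begin{proof}
A pair $(w,g)$ in Proposition~\ref{prop:trace} extends to a unique sequence $x$ with $(g,n)\in S_x$ and $(x_0,\dots,x_n)=w$. Conversely, every $x$ with $x_0\in I_0$ and every $(g,n)\in S_x$ with $n>0$ arise in this way. The number of pairs and the norms $\|\rho(g)\|$ grow at most exponentially in $n$, so all series below converge absolutely for small $|z|$.

By the orbit-stabilizer formula, the sum $\sum_{i\in I_0}|G_i|^{-1}\sum_{x:\,x_0=i}$ gives each $G$-orbit of sequences the weight $1/|H_x|$. Each class $[x]$ consists of $n_x$ such orbits. Lemma~\ref{lem:mult} now yields
\begin{align*}
 \sum_{n\ge1}\frac{z^n}n\Tr(\cL_V^\rho)^n
 &=\sum_{[x]}\frac{n_x}{|H_x|}\sum_{l\ge1}\sum_{h\in H_x}\frac{z^{ln_x}}{ln_x}\,
 \frac{\Tr\rho(g_x^lh)\,V_x^l}{1-\lambda_x^l\,h'(u_0)^{-1}}\\
 &=\sum_{[x]}\sum_{k\ge0}\sum_{l\ge1}\frac{(z^{n_x}V_x\lambda_x^k)^l}{l}\Tr\bigl(\rho(g_x)^l\,\Pi_{x,k}\bigr).
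\end{align*}
Here $\Pi_{x,k}=|H_x|^{-1}\sum_hh'(u_0)^{-k}\rho(h)$ is a projection onto $E_{x,k}$. The left side equals $-\log d_V^\rho(z)$, which proves \eqref{eq:euler}.

The finite group $G/G_0$ acts on the $G_0$-invariant functions and commutes with $\cL_V$. The isotypic component of type $\rho^*$ is $\cB^\rho\otimes E^*$, and $\cL_V$ acts on it as $\cL_V^\rho\otimes1$. This gives \eqref{eq:fac}.
\end{proof}

\begin{rem}
For finite $G$ and trivial $G_0$, the freeness hypothesis of \cite[Theorem~4.6]{BW} says that all $H_x$ are trivial. In that case $E_{x,k}=E$ and we recover that theorem.

The hypothesis cannot simply be deleted from it. Suppose that $n_x=1$ and $H_x=\{1,h\}$ with $h'(u_0)=-1$, and let $\rho$ be trivial. Then $x$ contributes $-V_x/(1-\lambda_x^2)$ to the coefficient of $z$. The product in \cite{BW} counts $g_x$ and $g_xh$ separately and gives twice this value. For the 4-funneled IFS of \cite[Definition~5.3]{BW}, the sequence $\dots,1,7,1,7,\dots$ is of this kind.
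\end{rem}

\section{Application to Selberg zeta functions}\label{sec:selberg}

In this section $\Gamma\subset PGL(2,\R)$ is a convex co-compact group and $\rho:\Gamma\to GL(E)$ is any finite-dimensional representation. An element of $PGL(2,\R)$ acts on the upper half-plane $\HH$ as an isometry and on the Riemann sphere as a M\"obius map. The two actions agree on $\partial\HH$. We write $\Omega\subset\partial\HH$ for the complement of the limit set. An \emph{$s$-density} on an open subset of $\partial\HH$ is a function which transforms by $f\mapsto|\phi'|^sf\circ\phi$ under a M\"obius change of coordinate $\phi$.

\subsection{Factorization for arbitrary convex co-compact surfaces}

By Selberg's lemma, $\Gamma$ has a torsion-free, orientation-preserving normal subgroup $\Gamma_0$ of finite index. We apply the following result to the convex core of $\Gamma_0\backslash\HH$ (see \cite{Ush99,Mon11}). \emph{On a compact oriented hyperbolic surface with nonempty geodesic boundary, the arcs dual to the edges of the cut locus of the boundary form a finite system of disjoint simple geodesic arcs. They meet the boundary orthogonally at both ends and cut the surface into right-angled polygons.} By construction this system is invariant under all isometries.

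Prolong the arcs through the funnels and lift them to $\HH$. We obtain a locally finite $\Gamma$-invariant family of geodesics whose closures in $\overline\HH$ are disjoint. The components of the complement are called \emph{cells}, and their union is denoted by $\HH^\circ$. The boundary of a cell consists of finitely many of the geodesics, alternating with open arcs of $\partial\HH$ that we call its \emph{free intervals}. The closures of the free intervals cover $\Omega$. The dual graph $\mathcal T$ of the decomposition is a locally finite tree, on which $\Gamma$ acts with finite stabilizers and finite quotient.

Let $I$ be the set of half-planes bounded by these geodesics. For $e\in I$ let $\bar e$ be the opposite half-plane. Let $e^+$ and $e^-$ be the cells adjacent to its boundary, inside and outside $e$ respectively. We put
\[
 e\rsa e'\quad\Longleftrightarrow\quad e'^+=e^-\text{ and }e'\neq\bar e .
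\]
Choose $\kappa_e\in PGL(2,\R)$ mapping $\DD\cap\HH$ onto $e$ and $i$ to the midpoint of the lifted arc. It is unique up to $u\mapsto-u$. Consequently, as M\"obius maps,
\begin{equation}\label{eq:charts}
 \kappa_{\gamma e}^{-1}\gamma\kappa_e(u)=\pm u\quad(\gamma\in\Gamma),\qquad \kappa_{\bar e}^{-1}\kappa_e(u)=\pm1/u .
\end{equation}

Let $D_e$ be a copy of $\DD$ and put $\phi_{e,e'}=\kappa_{e'}^{-1}\kappa_e$. The predecessors of $e'$ have disjoint closures, which lie in $e'$ and its boundary interval, so this is a holomorphic IFS. The first formula in \eqref{eq:charts} makes $\Gamma$ a symmetry group. Define $V_s(\phi_{e,e'}u)=|\phi_{e,e'}'(u)|^s$ for real $u$ and extend holomorphically. By \eqref{eq:charts} this potential is invariant. We denote the reduced operator by $\cL_s$. It is an entire family of trace class operators on $\cB^\rho$. If the component $f_e$ of $f\in\cB^\rho$ is regarded as an $s$-density written in the coordinate $\kappa_e$, then simply
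\begin{equation}\label{eq:L}
 (\cL_sf)_e=\sum_{e\rsa e'}f_{e'} .
\end{equation}

An \emph{axis} $\fa$ is an oriented geodesic along which some element of $\Gamma$ translates nontrivially. Let $\gamma_\fa\in\Gamma$ translate $\fa$ forward by the least possible length $\ell_\fa>0$. Put $\varepsilon_\fa=1$ if $\gamma_\fa$ preserves the orientation of $\HH$, and $\varepsilon_\fa=-1$ otherwise. If the reflection $r_\fa$ in $\fa$ belongs to $\Gamma$, let $E_{\fa,k}=\ker(\rho(r_\fa)-(-1)^k)$. Otherwise let $E_{\fa,k}=E$. Taking one axis from each $\Gamma$-orbit, we define
\begin{equation}\label{eq:Z}
 Z(s,\rho)=\prod_{\fa}\prod_{k\ge0}{\det}_{E_{\fa,k}}\bigl(1-\varepsilon_\fa^k\,e^{-(s+k)\ell_\fa}\rho(\gamma_\fa)\bigr).
\end{equation}

\begin{thm}\label{thm:selberg}
The product \eqref{eq:Z} converges for large $\re s$ and equals the entire function $\det(1-\cL_s)$. In particular, let $X$ be an oriented convex co-compact surface, $G$ any group of isometries of $X$, and $\Gamma$ the group of all lifts of elements of $G$. Then
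\[
 Z_X(s)=\prod_{\rho\in\hat G}Z(s,\rho)^{\dim\rho}.
\]
\end{thm}

\begin{proof}
A sequence $x=(e_k)$ is a parametrized oriented line in $\mathcal T$. If $\gamma e_k=e_{k+n}$ with $n>0$, then $\gamma$ has infinite order, and its axis determines $x$ up to a shift. Conversely, an element of infinite order has no fixed point in $\mathcal T$ and so translates along a unique line. Elements translating along the same axis in the same direction have a common positive power. Thus $\Gamma$-periodic sequences modulo shifts correspond equivariantly to axes.

Under this correspondence we may take $g_x=\gamma_\fa$. The group $H_x$ is $\{1,r_\fa\}$ or trivial, and $r_\fa'(u_0)=-1$. Since $\psi_{g_x,n_x}=\kappa_{e_0}^{-1}\gamma_\fa^{-1}\kappa_{e_0}$, we get $\lambda_x=\varepsilon_\fa e^{-\ell_\fa}$ and $V_x=e^{-s\ell_\fa}$. As $|\lambda_x|\le\theta^{n_x}$, the product \eqref{eq:euler} converges for $|z|\le1$ once $\re s$ is large. This proves the first claim.

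The isometry group of $X$ is finite. So the second claim is \eqref{eq:fac} with $G_0=\pi_1(X)$, for which \eqref{eq:Z} with the trivial representation is $Z_X$.
\end{proof}

The signs $\varepsilon_\fa^k$ come from the negative multipliers of glide reflections. They are lost if the multiplier is replaced by a positive root, as in \cite[Corollary~4.8]{BW}. This affects only the factors with odd $k$.

\subsection{The reduced resolvent}

Let $L^2_{\rm comp}$ and $L^2_{\rm loc}$ refer to functions $h:\HH\to E$ with $h(\gamma w)=\rho(\gamma)h(w)$, where supports are compact modulo $\Gamma$. With the free resolvent kernel $R_\HH(s;z,w)=\frac1{2\pi}Q_{s-1}(\cosh d(z,w))$ we set
\[
 R_\rho(s)h(z)=\int_\HH R_\HH(s;z,w)h(w)\,dw .
\]
This converges for large $\re s$, because $\|\rho(\gamma)\|$ grows at most exponentially in $d(i,\gamma i)$. For unitary $\rho$ it is the $L^2$-resolvent. For $\rho\in\hat G$ it is the restriction of $R_X(s)\otimes1$ to the equivariant functions.

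For $f\in\cB(\DD)$ and $z=x+iy\in\DD\cap\HH$ define, following \cite{BLZ13},
\begin{equation}\label{eq:Lambda}
 \Lambda_sf(z)=\frac{y^s}{2\pi}\int_{-1}^1f(x+i\tau y)(1-\tau^2)^{s-1}\,d\tau
 =y^s\sum_{j\ge0}\beta_j(s)\,y^{2j}f^{(2j)}(x).
\end{equation}
The series converges near the real axis, and $\beta_j(s)=\frac{(-1)^j}{2\pi(2j)!}\mathrm{Beta}(j+\frac12,s)$. The distribution $(1-\tau^2)_+^{s-1}$, and hence $\Lambda_s$, continues meromorphically with simple poles at $-\N_0$. The function $\beta_0$ has simple poles at $-\N_0$, simple zeros at $\frac12-n$ for $n\ge1$, and no other zeros or poles. Moreover, $\beta_j(\frac12-n)=0$ exactly when $j<n$.

A series $y^s\sum_j a_j(x)y^{2j}$ is annihilated by $\Delta-s(1-s)$ if and only if $(2j+2)(2s+2j+1)a_{j+1}=-a_j''$. The series \eqref{eq:Lambda} satisfies this recursion. For generic $s$, it is therefore the only solution of the form $y^s\times$(analytic and even in $y$) with leading coefficient $\beta_0f$. This form is preserved by M\"obius maps, so $\Lambda_s$ commutes with changes of coordinate when $f$ is treated as an $s$-density.

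Now let $P(w,u)=\im w/((u-w)(u-\bar w))$. The expansion of $Q_{s-1}$ at infinity shows that $R_\HH(s;\cdot,w)$ is a solution of the same form, with leading coefficient $\beta_0(s)P(w,x)^s$. By analytic continuation in $z$ and $s$,
\begin{equation}\label{eq:green}
 R_\HH(s;z,w)=\Lambda_s\bigl(P(w,\cdot)^s\bigr)(z)\qquad\text{for }|z|<1<|w| .
\end{equation}
We write $P_e(w)=P(\kappa_e^{-1}w,\cdot)$. The functions $P_e(w)^s$ represent one and the same $s$-density in the different coordinates.

A \emph{test function} will mean a smooth $h\in L^2_{\rm comp}$ supported in $\HH^\circ$. For a test function $h$, for $f\in\cB^\rho$, and for $z$ in a cell $v$, put
\[
 (B(s)h)_e=\int_{e^-}P_e(w)^s\,h(w)\,dw,\qquad
 (A(s)f)(z)=\sum_{e^+=v}(\Lambda_sf_e)(\kappa_e^{-1}z).
\]
Then $B(s)h$ is entire with values in $\cB^\rho$, and $A(s)$ has at most simple poles, located at $-\N_0$. Let $R_n(s)$ be the part of the integral defining $R_\rho(s)$ in which the cells of $z$ and $w$ have distance $n$ in $\mathcal T$. Each $R_n$ is meromorphic on $\C$, with at most simple poles at $-\N_0$.

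\begin{prop}\label{prop:resolvent}
The family $R_\rho(s):L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically to $\C$. For test functions $h$ we have on $\HH^\circ$
\begin{equation}\label{eq:resolvent}
 R_\rho(s)h=R_0(s)h+A(s)(1-\cL_s)^{-1}B(s)h .
\end{equation}
\end{prop}

\begin{proof}
The cells at distance $n\ge1$ from $v$ are the cells $e_n^-$ for the chains $e_1\rsa\dots\rsa e_n$ with $e_1^+=v$, each occurring once. By \eqref{eq:L} and \eqref{eq:green}, $R_n=A\cL_s^{n-1}B$. Since $|\phi_w'|\le C\theta^n$ for words of length $n$, the spectral radius of $\cL_s$ is less than one for large real $s$. Summing over $n$ gives \eqref{eq:resolvent} for these $s$. It also gives
\[
 R_\rho=R_0+R_1+R_2+(A\cL_s)(1-\cL_s)^{-1}(\cL_sB).
\]
In $\cL_sB$ the point $w$ stays away from the closed disks on which $P_e(w)^s$ is evaluated. In $A\cL_s$ the transform $\Lambda_s$ is evaluated only in $\{|z|\le\theta\}$. These operators therefore extend to meromorphic families $L^2_{\rm comp}\to\cB^\rho$ and $\cB^\rho\to L^2_{\rm loc}$. The analytic Fredholm theorem completes the proof.
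\end{proof}

\begin{Def}
The \emph{multiplicity} $m_\rho(s_0)$ is the dimension of the space of principal parts at $s_0$ of the functions $R_\rho(s)h(s)$, where $h(s)$ is a polynomial in $s$ with coefficients in $L^2_{\rm comp}$.
\end{Def}

By density it suffices to use test functions as coefficients. For $s_0\neq\frac12$, the equation $(\Delta-s(1-s))R_\rho(s)h=h$ shows that a principal part is determined by its residue, and $m_\rho(s_0)$ is the rank of the residue of $R_\rho$. The same holds for a simple pole at $\frac12$, which is the only kind occurring there in the unitary case. So $m_\rho$ is the usual multiplicity \cite{Bor07,DFP}.

\subsection{Zeros of the reduced zeta functions}

Let $\cP_k$ be the space of polynomials of degree at most $2k$. Regarded as $(-k)$-densities on $\partial\HH$, they form a representation of $PGL(2,\R)$. Let $C^0$ be the space of equivariant maps from the set of cells to $\cP_k\otimes E$. Let $C^1$ be the space of equivariant maps $c:I\to\cP_k\otimes E$ with $c(\bar e)=-c(e)$. Since $\Gamma$ acts on the tree with finite stabilizers, the complex $C^0\to C^1$ computes group cohomology. We put
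\[
 n_k(\rho)=\dim C^1-\dim C^0=\dim H^1(\Gamma,\cP_k\otimes E)-\dim H^0(\Gamma,\cP_k\otimes E).
\]

For $n\ge1$ let $\cK_n(\rho)$ be the space of equivariant $E$-valued $(\frac12-n)$-densities on $\Omega$ that are locally polynomials of degree less than $2n$. Each component of $\Omega$ is preserved by a hyperbolic element $\gamma$. In a suitable coordinate the component is $(0,\infty)$ and $\gamma u=e^\ell u$. Equivariance of $\sum_j\xi_ju^j$ under $\gamma$ then reads
\begin{equation}\label{eq:K}
 \rho(\gamma)\xi_j=e^{(j+\frac12-n)\ell}\,\xi_j,\qquad0\le j<2n .
\end{equation}
Thus $\dim\cK_n(\rho)$ is bounded in $n$, and $\cK_n(\rho)=0$ for unitary $\rho$. On the other hand, for a 3-funneled surface and a character with $\rho(\gamma)=e^{\ell/2}$ at one funnel, $\cK_n(\rho)\neq0$ for all $n$.

\begin{thm}\label{thm:divisor}
For every convex co-compact $\Gamma\subset PGL(2,\R)$, every finite-dimensional representation $\rho$, and every $s_0\in\C$,
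\[
 \ord_{s_0}Z(s,\rho)=m_\rho(s_0)+
 \begin{cases}
 n_k(\rho),&s_0=-k,\ k\in\N_0,\\
 \dim\cK_n(\rho),&s_0=\frac12-n,\ n\ge1,\\
 0,&\text{otherwise.}
 \end{cases}
\]
\end{thm}

The proof consists in finding which poles of $(1-\cL_s)^{-1}$ are cancelled by $A$ or by $B$ in \eqref{eq:resolvent}. Write $t=s-s_0$ and $T=1-\cL_s$. Let $\cO$ be the module of holomorphic germs at $s_0$ with values in $\cB^\rho$. The local Smith form of $T$ \cite{GS71} gives
\begin{equation}\label{eq:smith}
 \dim\cO/T\cO=\ord_{s_0}\det T=\ord_{s_0}Z(s,\rho).
\end{equation}
By Nakayama's lemma, a submodule of $\cO$ containing $T\cO$ is all of $\cO$ if its values at $s_0$ are not annihilated by any nonzero continuous functional.

For a meromorphic germ $F$, let $\sigma(F)$ be the $s$-density that equals $\sum_{e^+=v}F_e$ on the free intervals of each cell $v$. Near these intervals
\begin{equation}\label{eq:Asigma}
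 AF=\Lambda_s\,\sigma(F).
\end{equation}
For $s_0=-k$, let $\cM\subset\cO$ consist of the germs $F$ with $F_e(-k)\in\cP_k\otimes E$ for all $e$. For $F\in\cM$ define $\partial F\in C^0$ by $\partial F(v)=\sum_{e^+=v}F_e(-k)$.

\begin{lem}\label{lem:glue}
\textup{(a)} Let $s_0\notin-\N_0$ and $f\in\ker T(s_0)$. If $\sigma(f)=0$ at $s=s_0$, then $f=0$.

\textup{(b)} Let $s_0=-k$, $TF\in\cM$ and $c\in C^0$. If $\sigma(F)+c(v)=O(t)$ on the free intervals of each cell $v$, then $F\in\cM$ and $c=-\partial F$.
\end{lem}

\begin{proof}
Fix $e$ and use the coordinate $\kappa_e$. For some $\theta'<1$, the two real intervals $\theta'<|u|<1$ lie in free intervals of $e^+$. By \eqref{eq:charts} and \eqref{eq:L}, we have on them
\[
 \sigma(F)=F_e(u)+|u|^{-2s}F^\flat(u),\qquad F^\flat(u):=(\cL_sF)_{\bar e}(\pm1/u).
\]
If $\theta'$ is close to one, $F^\flat$ is holomorphic for $\theta'<|u|\le\infty$.

Suppose that $a+|u|^{-2s}F^\flat=O(t)$ on both intervals, where $a$ is holomorphic in $u\in\DD$ and meromorphic in $s$. Continue each Laurent coefficient in $t$ from the positive interval through the upper half of the annulus. This gives $a+e^{-2\pi is}|u|^{-2s}F^\flat=O(t)$ on the negative interval. Subtracting, we find
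\begin{equation}\label{eq:mono}
 (1-e^{-2\pi is})F^\flat=O(t).
\end{equation}

For (a), take $F=f$ and $a=f_e$. If $s_0\notin\Z$, then \eqref{eq:mono} gives $f_{\bar e}=0$. If $s_0$ is a positive integer, the identity $f_e=-u^{-2s_0}F^\flat$ extends $f_e$ to an entire function vanishing at infinity. In both cases $f=0$.

For (b), take $a=F_e+c(e^+)$. The factor in \eqref{eq:mono} has a simple zero, so $\cL_sF$ is holomorphic at $s_0$. Hence so is $F=\cL_sF+TF$. At $t=0$ we have $F_e+c(e^+)=-u^{2k}F^\flat$, so $F_e(-k)$ is a polynomial of degree at most $2k$ by Liouville's theorem. Thus $F\in\cM$, and the hypothesis becomes $\partial F+c=0$.
\end{proof}

For $s_0=-k$ and a test function $h$, define $c_h\in C^0$ by
\[
 c_h(v)=\int_vP(w,\cdot)^{-k}h(w)\,dw,\qquad\text{so that}\qquad(B(-k)h)_e=c_h(e^-).
\]
For $w=re^{i\alpha}$ we have the Gegenbauer expansion
\begin{equation}\label{eq:gegen}
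 P(w,u)^s=(\sin\alpha)^s\sum_{j\ge0}C_j^{(s)}(\cos\alpha)\,r^{-s-j}u^j .
\end{equation}
The polynomial $C_j^{(s)}$ has leading coefficient $2^j(s)_j/j!$, and $C_j^{(s)}(1)=(2s)_j/j!$. For $s\notin-\N_0$ it therefore has degree exactly $j$. At $s=-k$ it is nonzero for $j\le2k$. For $j>2k$ it vanishes at $s=-k$, but its $s$-derivative does not. In particular, the $P(w,\cdot)^{-k}$ with $w$ in any open set span $\cP_k$, and $h\mapsto c_h$ maps onto $C^0$.

\begin{lem}\label{lem:dense}
Let $\omega$ be a continuous functional on $\cB^\rho$ with $\omega T(s_0)=0$ and $\omega B(s_0)=0$. If $s_0=-k$, assume in addition that $\omega\,\partial_sB(-k)h=0$ whenever $c_h=0$. Then $\omega=0$.
\end{lem}

\begin{proof}
Write $\omega(f)=\sum_{e\in I_0}|\Gamma_e|^{-1}\omega_e(f_e)$ with an equivariant family $(\omega_e)_{e\in I}$ of $E^*$-valued functionals on $\cB(\DD)$. After unfolding the sums over $\Gamma$-orbits, $\omega T(s_0)=0$ becomes
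\begin{equation}\label{eq:dual}
 \omega_{e'}(f)=\sum_{e\rsa e'}\omega_e\bigl(|\phi_{e,e'}'|^{s_0}f\circ\phi_{e,e'}\bigr).
\end{equation}
This formula extends each $\omega_e$ to functions holomorphic near $\{|u|\le\theta\}$, and it gives $|\omega_e(u^j)|\le C_e\theta^j$. Put $U_e(s,w)=\omega_e(P_e(w)^s)$. The condition $\omega B(s_0)=0$ says that $\sum_{e^-=v}U_e(s_0,\cdot)=0$ on each cell $v$.

Fix $e$. The other half-planes $e''$ with $e''^-=e^-$ are exactly the predecessors of $\bar e$. By \eqref{eq:dual}, their terms add up to $U_{\bar e}(s_0,\cdot)$. Write $\kappa_e^{-1}w=re^{i\alpha}$ with $r$ slightly larger than one. By \eqref{eq:charts} and \eqref{eq:gegen}, $U_e+U_{\bar e}=(\sin\alpha)^s\Psi(s)$, where
\[
 \Psi(s)=\sum_{j\ge0}C_j^{(s)}(\cos\alpha)\bigl(a_jr^{-s-j}+b_jr^{s+j}\bigr),\qquad a_j=\omega_e(u^j),\quad b_j=\pm\omega_{\bar e}(u^j).
\]
We have shown that $\Psi(s_0)=0$. The series converges on the universal cover of the annulus $\theta<|r|<1/\theta$, so identities in $r$ persist there. It suffices to prove that all $a_j$ vanish.

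Let $s_0\notin-\N_0$. If $2s_0\notin\Z$, the two halves of $\Psi$ have different monodromy in $r$. Each of them vanishes, and so $a_j=0$. If $2s_0\in\Z$, we compare coefficients. The power $r^{-s_0-j}$ coincides with $r^{s_0+j'}$ only if $j+j'=-2s_0$, and this number is then odd. So $C_j^{(s_0)}$ and $C_{j'}^{(s_0)}$ have different degrees, and again $a_j=0$.

Let $s_0=-k$, and let $\mathcal Q$ be the space of functions $w\mapsto\mu(P(w,\cdot)^{-k})$ with $\mu:\cP_k\to E^*$ linear. The additional hypothesis says that $h\mapsto\omega\,\partial_sB(-k)h$ factors through $c_h$. Hence $\sum_{e^-=v}\partial_sU_e(-k,\cdot)$ agrees on each cell $v$ with an element of $\mathcal Q$. With $\phi=\phi_{e'',\bar e}$ we have $\log P_{e''}(w)=\log|\phi'|+\log P_{\bar e}(w)\circ\phi$. So by \eqref{eq:dual}, the derivatives for the predecessors $e''$ add up to $\partial_sU_{\bar e}(-k,\cdot)$ modulo $\mathcal Q$. It follows that $\partial_s\Psi(-k)\in(\sin\alpha)^k\mathcal Q$. Thus $\partial_s\Psi(-k)$ is a Laurent polynomial in $r$ with exponents in $[-k,k]$.

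In particular the coefficient of $\log r$ in $\partial_s\Psi(-k)$ vanishes:
\[
 \sum_{j\le2k}C_j^{(-k)}(\cos\alpha)\bigl(-a_jr^{k-j}+b_jr^{j-k}\bigr)=0 .
\]
Together with $\Psi(-k)=0$, this gives $a_j=0$ for $j\le2k$. For $j>2k$ the coefficient of $r^{k-j}$ in $\partial_s\Psi(-k)$ is $a_j\,\partial_sC_j^{(s)}|_{s=-k}$. So these $a_j$ vanish too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisor} for $s_0\notin-\N_0$]
By Lemma~\ref{lem:dense}, every class in $\cO/T\cO$ is represented by a germ $B(s)h(s)$. The operators $R_0$ and $A$ are holomorphic at $s_0$. By \eqref{eq:resolvent}, the principal parts counted by $m_\rho(s_0)$ are therefore those of $AF$ with $F\in T^{-1}\cO/\cO$. In view of \eqref{eq:smith}, the difference $\ord_{s_0}Z-m_\rho(s_0)$ is the dimension of the space of classes $F$ for which $AF$ is holomorphic.

Let such an $F$ have a pole of order $p\ge1$ with leading coefficient $f$. Then $f\in\ker T(s_0)$, so $\sigma(F)$ has a pole of order exactly $p$ by Lemma~\ref{lem:glue}(a). By \eqref{eq:Lambda} and \eqref{eq:Asigma}, all the germs $\beta_j\,\sigma(F)^{(2j)}$ are holomorphic. For $j=0$ this forces $s_0=\frac12-n$ and $p=1$. This settles the theorem for all other $s_0$.

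Now let $s_0=\frac12-n$. Taking $j=n$ shows that $\sigma(f)$ is locally a polynomial of degree less than $2n$. Conversely, if $f\in\ker T(s_0)$ has this property, then $A(s_0)f$ vanishes near the free intervals, and hence on all cells by analyticity. It remains to identify the space of these $f$ with $\cK_n(\rho)$. Near an endpoint of $\partial e$, the density $\sigma(f)$ equals $f_e+f_{\bar e}$ on both sides. It therefore extends to an element of $\cK_n(\rho)$, and $f\mapsto\sigma(f)$ is injective by Lemma~\ref{lem:glue}(a).

For surjectivity, let $q\in\cK_n(\rho)$. The $s_0$-densities that are locally polynomials of degree less than $2n$ form a local system on $\partial\HH$. Its monodromy is $-1$, because the transition factor for $u\mapsto1/u$ is $|u|^{2n-1}$. So it has no nonzero global section. In the coordinate $\kappa_e$, let $q_\pm$ be the polynomials representing $q$ near $u=\pm1$, and set $f_e=\frac12(q_++q_-)$. This defines $f\in\cB^\rho$. In the same coordinate $f_{\bar e}$ equals $\frac12\operatorname{sgn}(u)(q_+-q_-)$, so $f_e+f_{\bar e}=q$ near both endpoints of $\partial e$.

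Consider $q-\sigma(f)$ on the free intervals of a cell $v$. Near the endpoints of a side $\partial e$ with $e^+=v$, it equals $(T(s_0)f)_{\bar e}$. The latter is a section of the local system over the whole closed boundary interval of $\bar e$. These pieces form a global section, which must vanish. Hence $T(s_0)f=0$ and $\sigma(f)=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisor} for $s_0=-k$]
For $q\in\cP_k$ let $\Theta q$ be the residue of $\Lambda_sq$ at $-k$. The series in \eqref{eq:Lambda} is then a finite sum, so $\Theta q$ is defined on all of $\HH$, independently of the coordinate. By \eqref{eq:green}, the residue of $R_\HH(s;\cdot,w)$ is $\Theta(P(w,\cdot)^{-k})$. Thus on a cell $v$, the principal part of $R_0h$ is $\Theta c_h(v)/t$. For $F\in\cM$, the principal part of $AF$ is $\Theta\,\partial F(v)/t$. If $h$ depends on $s$, then $c_h$ refers to $h(-k)$.

The module $\cM$ has finite codimension in $\cO$ and is preserved by the injective map $T$. So $\dim\cM/T\cM=\ord_{-k}Z$ by \eqref{eq:smith}. We regard $\cM\times C^0$ as a module, with $t$ acting on $C^0$ by zero, and consider the submodules
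\[
 N_0=\{(TF,-\partial F):F\in\cM\},\qquad N_1=\{(Bh,c_h):h=h(s)\text{ a holomorphic germ}\}.
\]
Here $h(s)$ ranges over finite sums of test functions with holomorphic coefficients. We have
\begin{equation}\label{eq:dimN}
 \dim(\cM\times C^0)/N_0=\ord_{-k}Z+\dim C^0 .
\end{equation}

Let $\pi(g,c)$ be the principal part of $AT^{-1}g+\Theta c/t$ on $\HH^\circ$. By \eqref{eq:resolvent}, $m_\rho(-k)=\dim\pi(N_1)$. Clearly $N_0\subset\ker\pi$. Conversely, let $\pi(g,c)=0$ and put $F=T^{-1}g$. The leading coefficient at the free intervals shows that $\beta_0\,\sigma(F)+(\operatorname{Res}_{-k}\beta_0)\,c/t$ is holomorphic. This means $\sigma(F)+c=O(t)$, and Lemma~\ref{lem:glue}(b) gives $(g,c)\in N_0$. So $\ker\pi=N_0$, and
\begin{equation}\label{eq:mN}
 m_\rho(-k)=\dim(N_0+N_1)/N_0 .
\end{equation}

Next define a surjective map $J:\cM\times C^0\to C^1$ by
\[
 J(g,c)(e)=c(e^+)-c(e^-)+g_e(-k)-g_{\bar e}(-k).
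\]
We claim that $\ker J=N_0+N_1$. At $s=-k$ we have, for $F\in\cM$,
\begin{equation}\label{eq:TF}
 (TF)_e=F_e+F_{\bar e}-\partial F(e^-),\qquad(Bh)_e=c_h(e^-).
\end{equation}
Hence $J$ vanishes on $N_0$ and on $N_1$.

Now let $J(g,c)=0$. Subtracting an element of $N_1$, we may assume that $c=0$. Then $g_e(-k)=g_{\bar e}(-k)$. Put $F=g/2$ and choose $h$ with $c_h=\partial F$. By \eqref{eq:TF}, the element $(TF+Bh,0)$ of $N_0+N_1$ agrees with $(g,0)$ at $s=-k$. It therefore remains to show that the module
\[
 S=\{g\in\cO:(tg,0)\in N_0+N_1\}
\]
is all of $\cO$. It contains $T\cO$, because $t\cO\subset\cM$. It contains all germs $Bh$. It also contains $Bh/t$ for every test function with $c_h=0$. By Lemma~\ref{lem:dense}, $S=\cO$, and the claim follows.

Combining the claim with \eqref{eq:dimN} and \eqref{eq:mN}, we obtain $m_\rho(-k)=\ord_{-k}Z+\dim C^0-\dim C^1$.
\end{proof}

\subsection{Resonances in a symmetry class}

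For the factors of $Z_X$, the topological term can be read off from the fixed points of the isometries.

\begin{cor}\label{cor:lefschetz}
Let $X$ and $G$ be as in Theorem~\ref{thm:selberg}, and let $\rho\in\hat G$. Outside $-\N_0$ the zeros of $Z(s,\rho)$ are, with multiplicity, the poles of $R_X(s)\otimes1$ on the $\rho$-equivariant functions. At $s=-k$ the order exceeds the resonance multiplicity by
\[
 n_k(\rho)=\frac1{|G|}\sum_{g\in G}\Tr\rho(g)\,\tau_k(g),
\]
where:
\begin{itemize}
\item $\tau_k(1)=(2k+1)|\chi(X)|$;
\item if $g\neq1$ preserves orientation, $\tau_k(g)=-\sum_p\sin((2k+1)\vartheta_p/2)/\sin(\vartheta_p/2)$, summed over the fixed points $p$ of $g$ with rotation angles $\vartheta_p$;
\item if $g$ reverses orientation, $-\tau_k(g)$ is the number of non-closed geodesics fixed pointwise by $g$.
\end{itemize}
\end{cor}

\begin{proof}
As $\rho$ is unitary, $\cK_n(\rho)=0$, and only the formula for $n_k$ needs proof. Let $\Gamma_0=\pi_1(X)$, and form $C^0$ and $C^1$ for $\Gamma_0$ with the trivial representation. The formula then holds with $\tau_k(g)=\Tr(g|C^1)-\Tr(g|C^0)$.

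Counting the vertices and edges of the graph $\Gamma_0\backslash\mathcal T$ that are preserved by $g$ gives $-\tau_k(g)=\sum_\Phi\chi(\Phi)\Tr(\gamma_\Phi|\cP_k)$. Here $\Phi$ runs over the components of the fixed set of $g$ in this graph, and $\gamma_\Phi$ is a lift of $g$ fixing a lift of $\Phi$.

The components correspond to the $\Gamma_0$-conjugacy classes of lifts $\gamma$ of finite order, and so do the components of the fixed set of $g$ in $X$. The fixed sets of $\gamma$ in $\mathcal T$ and in $\HH$ are both contractible, and the centralizer of $\gamma$ in $\Gamma_0$ acts freely on both. So corresponding components have equal Euler characteristics. Finally, the trace on $\cP_k$ is $\sin((2k+1)\vartheta/2)/\sin(\vartheta/2)$ for a rotation by $\vartheta$, and $1$ for a reflection.
\end{proof}

For trivial $G$ this is Theorem~\ref{thm:PP}. The next statement is known in the untwisted case \cite{GZ97}, and its upper bound is known for unitary twists of Fuchsian groups \cite{DFP}.

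\begin{cor}\label{cor:count}
For all $\Gamma$ and $\rho$ as in Theorem~\ref{thm:divisor} with $E\neq0$, we have $\sum_{|s|\le r}m_\rho(s)\asymp r^2$ as $r\to\infty$.
\end{cor}

\begin{proof}
Since $\|V_s\|_\infty\le e^{C|s|}$, Proposition~\ref{prop:conv} below gives $\log|Z(s,\rho)|\le C(1+|s|^2)$. By the theorems of Jensen and Lindel\"of \cite[Chapter~2]{Boa54}, a nonzero entire function with this growth has $O(r^2)$ zeros $a$ in $|s|\le r$, and the sums $\sum_{0<|a|\le r}a^{-2}$ are bounded.

A nontrivial element of finite order has bounded trace on $\cP_k$ as $k\to\infty$. Hence $n_k(\rho)=(2k+1)b+O(1)$, where $b=\dim E\cdot|\chi(\Gamma_0\backslash\HH)|/[\Gamma:\Gamma_0]>0$. As $\dim\cK_n(\rho)$ is bounded, Theorem~\ref{thm:divisor} gives the upper bound, and also
\[
 \sum_{0<|s|\le r}\frac{m_\rho(s)}{s^2}=-2b\log r+O(1).
\]
For a large fixed $M$ and all large $r$, this implies $\sum_{r/M<|s|\le r}m_\rho(s)|s|^{-2}\ge1$. So there are at least $r^2/M^2$ resonances in $|s|\le r$.
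\end{proof}

\appendix
\section{Convergence rate of the cycle expansion}

Numerical work relies on the Taylor series $d_V^\rho(z)=\sum_nd_nz^n$, whose coefficients can be bounded through singular values as in \cite{JP02,BJ08}. We assume that each $G_i$ acts faithfully on $D_i$, as is the case in Section~\ref{sec:selberg}, and put
\[
 \nu=\dim E\sum_{i\in I_0}\frac1{|G_i|}.
\]
For an IFS with $N$ disks, $\nu=N\dim E/|G|$, compared with $\nu=N$ without reduction.

\begin{prop}\label{prop:conv}
There is a constant $C$, independent of $V$, such that
\[
 |d_n|\le(C\|V\|_\infty)^n\,\theta^{n^2/(2\nu)},\qquad
 \log|d_V^\rho(z)|\le C\log^2\bigl(2+|z|\,\|V\|_\infty\bigr).
\]
\end{prop}

\begin{proof}
The group $G_i$ is a cyclic group of rotations. So among any $|G_i|$ consecutive degrees, the equivariant monomials $u^j\xi$ on $D_i$ span a space of dimension $\dim E$. The elements of $\cB^\rho$ vanishing to order $K$ at the centers of all disks thus form a subspace of codimension $\nu K+O(1)$. On this subspace $\|\cL_V^\rho f\|\le C\|V\|_\infty\theta^K\|f\|$, because $\sup|\phi_{i,j}|<\theta$.

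By the min-max principle, the singular values of $\cL_V^\rho$ satisfy $\mu_j\le C\|V\|_\infty\,q^j$ for $j\ge1$, where $q=\theta^{1/\nu}$. Therefore
\[
 |d_n|\le\sum_{j_1<\dots<j_n}\mu_{j_1}\cdots\mu_{j_n}\le(C\|V\|_\infty)^n\frac{q^{n(n+1)/2}}{\prod_{j\ge1}(1-q^j)}.
\]
The second bound follows from $|d_V^\rho(z)|\le\prod_j(1+|z|\mu_j)$.
\end{proof}

Symmetry reduction thus multiplies the coefficient of $n^2$ in the exponent by $|G|/\dim\rho$. For a general IFS the constant $1/(2\nu)$ cannot be increased. Indeed, if the only maps are $\phi_{i,i}(u)=\theta_0u$ and $V=1$, then the eigenvalues are positive and the $j$-th one is comparable to $\theta_0^{j/\nu}$. In this case $|d_n|\ge C^{-n}\theta_0^{n^2/(2\nu)}$, while $\theta$ may be taken arbitrarily close to $\theta_0$.

\end{document}
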